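\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\codim}{codim}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title[Finiteness of canonical forms]{Finiteness of canonical forms\\
for vectors of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Abstract}

A vector of homogeneous polynomials has a \emph{canonical form} if there is
exactly one shortest way to write all its entries as combinations of powers of
the same linear forms. General vectors of binary forms have canonical forms in
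arbitrarily high degree. We prove that this never happens in three or more
variables: if a general vector of forms in $n+1\ge3$ variables has a canonical
form, then all its degrees are less than $n(3n+7)/2$. The number of forms is
arbitrary, and their degrees may differ. Thus, for each $n\ge2$, there are only
\emph{finitely many} canonical forms, up to a trivial operation. We also prove
an analogue for every smooth projective variety of dimension at least three
with a very ample divisor. We work over $\C$ throughout.

\subsection{Simultaneous Waring decompositions}

A \emph{type} is a list of positive integers $a_1\le\dots\le a_r$. Let
$f=(f_1,\dots,f_r)$ be a vector of forms of these degrees in $n+1$ variables.
A \emph{decomposition} of $f$ of length $k$ is an expression
\[
f=\sum_{i=1}^k\bigl(\lambda_{i1}\ell_i^{a_1},\dots,\lambda_{ir}\ell_i^{a_r}\bigr),
\]
with linear forms $\ell_i$ and scalars $\lambda_{ij}$. The type is
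\emph{identifiable} if a general $f$ has a unique decomposition of minimal
length, up to the order of the summands. From now on $k$ denotes this minimal
length.

If $k=\binom{n+a}{n}$, the $a$th powers of $k$ general linear forms are a basis
of the forms of degree $a$. Any number of forms of degree $a$ can then be added
to $f$, or deleted from it, without affecting identifiability. We say that a
type is \emph{reduced} if it contains no such degree.

\subsection{The known canonical forms}

Ciliberto and Russo \cite{CR} settled the case $n=1$, where there are
infinitely many reduced identifiable types. For $n\ge2$ and $a_1\ge2$ the known
examples are these:
\[
\begin{array}{c|c|c|l}
n & \text{type} & k & \\ \hline
\text{any} & (2,2) & n+1 & \text{Weierstrass}\\
2 & (5) & 7 & \text{Hilbert}\\
2 & (2,2,2,2) & 4 & \text{classical}\\
2 & (2,3) & 4 & \text{Roberts}\\
2 & (3,3,4) & 7 & \text{Angelini, Galuppi, Mella, Ottaviani}\\
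3 & (3) & 5 & \text{Sylvester}
\end{array}
\]
See \cite{AGMO} for the history. Question~1 of that paper asks for the
identifiable types, and its authors expect that there are no further ones.

For a single form the list is complete. This was proved by Mella \cite{Me} in
degree greater than $n$, and by Galuppi and Mella \cite{GM} in general. Pairs
of ternary forms of degrees $(a,a+1)$ were treated in \cite{AGMO}, and all
pairs of ternary forms by Beorchia and Galuppi \cite{BG}. It was once
conjectured that $(2,3)$ and $(3,3,4)$ begin an infinite series, consisting of
$d-1$ ternary forms of degree $d$ and one of degree $d+1$. Angelini \cite{An}
gave a counterexample. As far as we know, the existence of some other infinite
series had not been excluded for any $n\ge2$.

\subsection{Main result, first statement}

\begin{thm}\label{thm:main}
Let $n\ge2$, and let $(a_1,\dots,a_r)$ be an identifiable type in $n+1$
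variables. Then
\[
a_r<\frac{n(3n+7)}{2}.
\]
In particular, for each $n\ge2$ there are only finitely many reduced
identifiable types.
\end{thm}

\begin{rem}
The theorem reduces Question~1 of \cite{AGMO}, for each $n$, to an explicit
finite list of cases. It falls short of a complete answer, since we do not
exclude further sporadic examples below the bound.
\end{rem}

\subsection{Other varieties}

Let $X$ be a smooth projective variety of dimension $n$, and $L$ a very ample
divisor. Put
\[
V_a=H^0(X,aL)^*,\qquad N_a=\dim V_a,\qquad P_a=h^0(X,K_X+aL).
\]
Evaluation at $p\in X$ gives a line $V_a(p)\subset V_a$. A decomposition of a
vector in $V=\bigoplus_jV_{a_j}$ is a sum of vectors each of which lies in
$\bigoplus_jV_{a_j}(p)$ for some $p$. Identifiable types are defined as before,
and a type is reduced if no $N_{a_j}$ equals $k$. For $(\P^n,\O(1))$ this is
the problem above. Products of projective spaces give vectors of partially
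symmetric tensors.

\begin{thm}\label{thm:general}
If $\dim X\ge3$, then $(X,L)$ has only finitely many reduced identifiable
types.
\end{thm}

\subsection{The main result restated}

Both theorems follow from numerical conditions which hold in all degrees.

\begin{thm}\label{thm:num}
Let $n\ge2$, and let $(a_1,\dots,a_r)$ be a reduced identifiable type for
$(X,L)$. Define $d$ by $N_{d-1}\le k<N_d$. Then $a_1\ge d$, and:
\begin{enumerate}
\item $\sum_j(a_j-d)\le n$.
\item Suppose that $n\ge3$, and let $J$ be the set of indices $j$ such that
\[
P_{a_j+n+1}-k<\min\{k,P_{a_j}\}.
\]
Then $\sum_{j\in J}(1-k/N_{a_j})<1$.
\item If $(X,L)=(\P^2,\O(1))$, then $d\le7$.
\end{enumerate}
\end{thm}

Hilbert's quintic has $d=3$, and gives equality in (1).

\subsection{Methods}

The proof is an argument of Noether--Fano type. A canonical form is a
birational map to projective space, so an adjoint divisor is negative on the
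transform $C$ of a general line. The idea of using the Noether--Fano method in
the Waring problem is due to Mella \cite{Me}. He and the later authors apply it
to a tangential projection, which requires good control of linear systems with
assigned double points.

We work instead on a resolution of the symmetric power $\Sym^kX$, and need no
interpolation theorem for double points. Each form contributes a nef divisor to
the adjoint class, and the task is to bound its degree on $C$ from below. This
is elementary for forms of degree greater than $d$.

The real difficulty is a large number of forms of degree exactly $d$, each
contributing very little. For these we pass a hypersurface through the $k$
points, chosen to vary as slowly as possible along $C$. We cannot assume that
it is general, or even irreducible. However, it passes through so many general
points that it must carry a regular differential form of top degree. The
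semipositivity theorem of Fujita and Kawamata then gives the bound.

\subsection{Organization and contents}

In Section~\ref{sec:curve} we construct $C$ and prove the Noether--Fano
inequality. Section~\ref{sec:plan} states the two lower bounds and deduces the
theorems above. The bounds are proved in Sections~\ref{sec:sections}
and~\ref{sec:adjoints}.

\section{The test curve}\label{sec:curve}

Fix $(X,L)$ with $n\ge2$, and an identifiable type.

\subsection{The birational map}

The possible summands form an irreducible cone $\widehat X\subset V$ of
dimension $n+r$. The sum map $\widehat X^k\to V$ is dominant and generically
finite, so $\dim V=k(n+r)$. Also $k\le N_{a_j}$ for every $j$: otherwise the
lines $V_{a_j}(p_i)$ would be dependent, and the fibres would be infinite.
Writing $c_j=N_{a_j}-k$, we have
\begin{equation}\label{eq:perfect}
c_j\ge0,\qquad \sum_jc_j=kn.
\end{equation}

A general cycle $Z=p_1+\dots+p_k$ determines the $k$-dimensional subspace
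$\sum_iV_{a_j}(p_i)$ of $V_{a_j}$. Choose a projective resolution
$\pi\colon M\to\Sym^kX$ on which the resulting maps to Grassmannians are
morphisms. We obtain subbundles $\cS_j\subset V_{a_j}\otimes\O_M$ of rank $k$.
Their annihilators
\[
\cI_j\subset H^0(X,a_jL)\otimes\O_M
\]
are subbundles of rank $c_j$. The fibre of $\cI_j$ at a general $Z$ consists of
the sections vanishing on $Z$.

Put $\cS=\bigoplus_j\cS_j$. Our projective bundles parametrize lines.
Identifiability says exactly that the morphism
\[
\sigma\colon\P(\cS)\to\P(V)
\]
is birational. If $c_j=0$, then $\cS_j=V_{a_j}\otimes\O_M$, and deleting this
summand preserves birationality. It does not change $k$, nor, by
\eqref{eq:perfect}, the largest degree. \emph{From now on the type is reduced},
so that all $c_j\ge1$ and $a_1\ge d$.

We use the following standard fact twice; compare \cite{AA}.

\begin{lem}\label{lem:sym}
Let $Y$ be a smooth variety of dimension $m\ge2$. Then $Y^k\to\Sym^kY$ is
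\'etale in codimension one, and $\Sym^kY$ has canonical singularities.
\end{lem}

\begin{proof}
The diagonals have codimension $m$. At a fixed point of a permutation, a cycle
of length $l\ge2$ contributes $m(l-1)/2\ge1$ to the age. The Reid--Tai
criterion \cite{YPG} applies.
\end{proof}

\subsection{The inequality}

The morphism $\sigma$ is an isomorphism over the complement of a closed set of
codimension at least two. We may therefore regard a general line
$C\subset\P(V)$ as a curve in $\P(\cS)$. We use the same letter for its map to
$M$, and write $Z_t$ for the cycle corresponding to $t\in C$. For all but
finitely many $t$, this cycle lies in any dense open subset of $\Sym^kX$ fixed
in advance.

Let $\Gamma$ be the normalization of the closure of the set of pairs $(t,p)$,
with $t\in C$ general and $p\in Z_t$. The corresponding variety of pairs over
the whole of $\P(V)$ is irreducible, because it is dominated by $\widehat X^k$.
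Hence \emph{$\Gamma$ is irreducible}, by Bertini's theorem.

\begin{dfn}
We put
\[
\kappa=-K_M\cdot C,\qquad h=L\cdot\Gamma,\qquad
e_j=-\deg\cS_j|_C=-\deg\cI_j|_C.
\]
Each $e_j$ is nonnegative, since $\cS_j$ is a subbundle of a trivial bundle.
\end{dfn}

\begin{lem}\label{lem:nf}
We have $\sum_je_j<\kappa\le(n+1)h$. In particular $\kappa>0$ and $h>0$.
\end{lem}

\begin{proof}
Let $\xi=\sigma^*\O(1)$. Omitting pullbacks,
$K_{\P(\cS)}=K_M-\det\cS-kr\xi$. Since $\sigma$ is an isomorphism near $C$,
this class has degree $-\dim V=-k(n+r)$ on $C$. Therefore
\[
\kappa=\sum_je_j+kn.
\]

By Lemma~\ref{lem:sym}, $K_M-\pi^*K_{\Sym^kX}$ is an effective exceptional
$\mathbb Q$-divisor. Its support does not contain $C$. The same lemma gives
$K_{\Sym^kX}\cdot C=K_X\cdot\Gamma$, so $\kappa\le-K_X\cdot\Gamma$. Finally,
$K_X+(n+1)L$ is globally generated, by Kodaira vanishing and
Castelnuovo--Mumford regularity. Hence $-K_X\cdot\Gamma\le(n+1)h$.
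\end{proof}

\section{Plan of proof of the main theorem}\label{sec:plan}

We set Lemma~\ref{lem:nf} against the following lower bounds for the $e_j$.

\begin{thm}\label{thm:sections}
\leavevmode
\begin{enumerate}
\item For every $j$ we have $e_j\ge(a_j-d)h$.
\item If $(X,L)=(\P^2,\O(1))$, $a_j=d$ and $c_j\ge2$, then $e_j\ge h/\rho$,
where $\rho=\lceil d/(c_j-1)\rceil$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:adjoints}
If $n\ge3$ and $P_{a_j+n+1}-k<\min\{k,P_{a_j}\}$, then
\[
e_j\ge\frac{c_j}{N_{a_j}}\,\kappa.
\]
\end{thm}

\begin{proof}[Proof that \ref{thm:sections} and \ref{thm:adjoints} imply
Theorem~\ref{thm:num}]
Parts (1) and (2) follow by summing over $j$ and applying Lemma~\ref{lem:nf}.

For (3), suppose that $d\ge8$, and put $c=N_d-k$. Thus $1\le c\le d+1$ and
$2k\ge d(d+1)$. By (1), at most two of the $a_j$ exceed $d$, and
\[
\sum_j(N_{a_j}-N_d)\le N_{d+2}-N_d=2d+5.
\]
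Now \eqref{eq:perfect} gives
\begin{equation}\label{eq:plane}
rc\ge2k-2d-5\ge d^2-d-5>6d.
\end{equation}

If $c=1$, there are at least $2k-2d-7>k$ forms of degree $d$. They are general
and $N_d>k$, so they cannot all lie in the span of $k$ powers. Hence $c\ge2$.

Put $\rho=\lceil d/(c-1)\rceil$. We claim that $c\rho\le2d$. This is clear for
$c=d+1$. For $2\le c\le d$, use $\rho\le(d+c-2)/(c-1)$ and
\[
2d(c-1)-c(d+c-2)=(c-2)(d-c)\ge0.
\]
By Theorem~\ref{thm:sections}, every $e_j$ is at least $h/\rho$. Together with
\eqref{eq:plane}, this gives $\sum_je_j\ge rch/(2d)>3h$, contradicting
Lemma~\ref{lem:nf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that the type is reduced. By Theorem~\ref{thm:num}(1),
$a_r\le d+n\le a_1+n$. For $n=2$, part (3) then gives $a_r\le9$, which is
within the stated bound.

Let $n\ge3$. It suffices to exclude $a_1\ge n(3n+5)/2$. For any
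$a\ge n(3n+5)/2$ we have
\[
\frac{N_a}{N_{a-n-1}}=\prod_{i=1}^n\Bigl(1+\frac{n+1}{a-n-1+i}\Bigr)
\le\exp\frac{n(n+1)}{a-n}\le\exp\frac23<2.
\]
Since $a_j-n-1\le d-1$, it would follow that
\[
N_{a_j}<2N_{a_j-n-1}\le2k\qquad\text{for all } j.
\]
On $\P^n$ we have $P_a=N_{a-n-1}$. Therefore
\[
P_{a_j+n+1}-k=N_{a_j}-k<N_{a_j-n-1}=\min\{k,P_{a_j}\},
\]
and every index belongs to $J$. But then, by \eqref{eq:perfect},
\begin{equation}\label{eq:final}
\sum_{j\in J}\Bigl(1-\frac{k}{N_{a_j}}\Bigr)
=\sum_j\frac{c_j}{N_{a_j}}>\frac{kn}{2k}>1,
\end{equation}
contradicting Theorem~\ref{thm:num}(2).

A bound on $a_r$ bounds $k$. For a reduced type, \eqref{eq:perfect} gives
$r\le kn$. This proves finiteness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We have $d\le a_j\le d+n$ and $N_{d-1}\le k<N_d$. Thus each of $k$, $N_{a_j}$,
$P_{a_j}$ and $P_{a_j+n+1}$ equals
\[
\frac{L^n}{n!}\,d^n+O(d^{n-1}),
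\]
with implied constant depending only on $(X,L)$. If $d$ is large, every index
belongs to $J$ and satisfies $N_{a_j}<2k$. This gives the contradiction
\eqref{eq:final}. So $d$ is bounded, and we conclude as before.
\end{proof}

\section{Restriction to a divisor}\label{sec:sections}

In this section we prove Theorem~\ref{thm:sections}. Fix $j$ and drop it from
the notation, writing $a$, $c$, $e$ and $\cI$.

\subsection{The strategy}

Let $s\ge1$, and let $D\in|sL|$ be general. Its pullback to $\Gamma$ consists
of $sh$ distinct points, which avoid any prescribed finite set. They lie over
distinct points of $C$. Indeed, containing two distinct points of $X$ imposes
two conditions on $D$, while the pairs of points of the cycles $Z_t$ form only
a one-parameter family. So $Z_t$ meets $D$ for $sh$ values of $t$, and these
cycles $Z_t$ are general.

Suppose that we have a vector space $R$ and a generically surjective map
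\[
\alpha\colon(\cI|_C)^{\oplus\rho}\to R\otimes\O_C
\]
which is not surjective at any of these $sh$ points. Its image has degree at
most $-sh$. Its kernel is a subsheaf of a trivial bundle, so has degree at most
zero. Consequently
\begin{equation}\label{eq:drop}
\rho e\ge sh.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:sections}(1)}

We may assume that $a>d$. Take $s=a-d$ and $\rho=1$. Let $R$ be the image of
$H^0(X,aL)$ in $H^0(D,aL|_D)$, and let $\alpha$ be restriction.

A general $Z_t$ is disjoint from $D$ and imposes independent conditions on
$|dL|$. We can therefore subtract from any section of $aL$ a multiple of the
equation of $D$, so that the difference vanishes on $Z_t$. Hence $\alpha$ is
generically surjective. If $p\in Z_t\cap D$, every element of the image of
$\alpha_t$ vanishes at $p$, whereas $R$ has no base point. Now apply
\eqref{eq:drop}. \qed

\subsection{Proof of Theorem~\ref{thm:sections}(2)}

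Let $x,y,z$ be coordinates on $\P^2$. Take $s=1$, so that $D$ is a line not
passing through $(0:0:1)$. Put $R=H^0(D,\O_D(d+\rho-1))$ and
\[
\alpha(g_0,\dots,g_{\rho-1})=\sum_lx^ly^{\rho-1-l}g_l\big|_D.
\]
Again $\alpha_t$ is not surjective when $Z_t$ meets $D$. By semicontinuity, it
remains to find one line, and one cycle $Z$ imposing independent conditions in
degree $d$, for which this map is surjective. We use the familiar lifting of a
monomial ideal to a set of points \cite{Ha}.

Since $2\le c\le d+1$, there is a set $B\subset\{0,\dots,d\}$ of $c$ integers
which contains $0$ and $d$, and in which consecutive elements differ by at most
$\rho$. In the affine plane $z=1$, take
\[
Z=\{(u,v)\in\mathbb Z_{\ge0}^2: u+v\le d\}\setminus\{(b,d-b):b\in B\}.
\]
This set has $N_d-c=k$ points. Evaluation of the polynomials
$\binom xu\binom yv$, with $u+v\le d$, on the whole triangle is given by a
unitriangular matrix. So $Z$ imposes independent conditions in degree $d$.

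The polynomials $\binom xb\binom y{d-b}$, with $b\in B$, vanish on $Z$. On the
line $z=0$ their homogenizations are nonzero multiples of $x^by^{d-b}$. By the
choice of $B$, multiplying these by the monomials of degree $\rho-1$ gives
every monomial of degree $d+\rho-1$ in $x,y$. This is the required
surjectivity, and \eqref{eq:drop} applies. \qed

\section{Adjoints of hypersurfaces through general points}\label{sec:adjoints}

We prove Theorem~\ref{thm:adjoints}, after two lemmas.

\subsection{Semipositivity along a curve}

We use the following theorem, whose case $m=1$ is due to Fujita \cite{Fu}.

\begin{thm}[Kawamata \cite{Ka}]\label{thm:kaw}
Let $q\colon Y\to T$ be a surjective morphism with connected fibres from a
smooth projective variety to a smooth projective curve. For every $m\ge1$, the
bundle $q_*\omega_{Y/T}^{\otimes m}$ is nef.
\end{thm}

The next lemma applies it to a curve which may lie entirely in singular fibres
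of a morphism.

\begin{lem}\label{lem:positive}
Let $\varphi\colon W\to B$ be a morphism of smooth projective varieties, and
$\gamma\colon T\to W$ a morphism from a smooth projective curve. Suppose that,
for general $t\in T$:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\varphi$ is smooth at $\gamma(t)$;
\item the component through $\gamma(t)$ of the fibre of $\varphi$ has a
bicanonical form which is regular on a smooth projective model and nonzero at
$\gamma(t)$.
\end{enumerate}
Then $\deg\gamma^*K_{W/B}\ge0$.
\end{lem}

\begin{proof}
By (a), there is a unique component $Y'$ of $W\times_BT$ containing the section
defined by $\gamma$, and the fibre product is generically reduced along it.
Let $Y^\nu$ be the normalization of $Y'$, and let $\mathcal K$ be the pullback
of $\omega_{W/B}$ to $Y^\nu$. Where $\varphi$ is smooth there is a natural
isomorphism $\omega_{Y^\nu/T}\cong\mathcal K$.

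\smallskip
\noindent\textsc{Claim.} This extends to a regular map
$\omega_{Y^\nu/T}\to\mathcal K$ on the smooth locus of $Y^\nu$.

\smallskip
Locally in $W\times T$, the fibre product is cut out by $b=\dim B$ functions
$u_1,\dots,u_b$, pulled back from equations of the diagonal of $B\times B$.
After trivializing $\omega_B$ and $\omega_T$, our map is
\[
\eta\mapsto\eta\wedge du_1\wedge\dots\wedge du_b\in\omega_{W\times T}.
\]
Add to the $u_i$ general elements of the square of the ideal of $Y'$. This
does not change their differentials along $Y'$. By Bertini's theorem, the new
functions define a complete intersection $Y''$ having $Y'$ as a generically
reduced component. The map above is induced by the trace map of the finite
morphism $Y^\nu\to Y''$, followed by the adjunction isomorphism
$\omega_{Y''}\cong\omega_{W\times T}|_{Y''}$. It is therefore regular, which
proves the claim.

\smallskip
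Let $Y\to Y^\nu$ be a projective resolution which is an isomorphism over the
smooth locus. The morphism $q\colon Y\to T$ has a section, so its fibres are
connected. By the claim and the normality of $Y^\nu$, a local section of
$q_*\omega_{Y/T}^{\otimes2}$ gives a section of $\mathcal K^{\otimes2}$.
Restricting to the section of $Y^\nu\to T$, we obtain a map
\[
q_*\omega_{Y/T}^{\otimes2}\to\gamma^*\omega_{W/B}^{\otimes2}.
\]
It is nonzero by (b) and generic base change. Its source is nef by
Theorem~\ref{thm:kaw}, so its target has nonnegative degree.
\end{proof}

\subsection{Adjoints}

The next lemma rests on the classical principle that an equisingular
deformation of a hypersurface satisfies the adjoint conditions; see \cite{DH}
for plane curves. It is essential that the lemma covers \emph{every}
hypersurface through the points which is nonsingular at them.

\begin{lem}\label{lem:adjoint}
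Suppose that $P_{a+n+1}-k<\min\{k,P_a\}$, and let $p_1,\dots,p_k\in X$ be
general. Let $g\in H^0(X,aL)$ be any section with $g(p_i)=0$ and $dg(p_i)\ne0$
for all $i$. Denote by $Y_i$ the component of $\{g=0\}$ through $p_i$. Then,
for at least one $i$, a resolution of $Y_i$ has a regular $(n-1)$-form which is
nonzero at $p_i$.
\end{lem}

\begin{proof}
Choose resolutions $\widetilde Y_i\to Y_i$. For each $m$, let
$A_m\subset H^0(X,K_X+mL)$ consist of the sections $\phi$ such that, for all
$i$, the Poincar\'e residue $\Res(\phi/g)$ is a regular section of
$K_{\widetilde Y_i}+(m-a)L$.

\smallskip
\noindent\textsc{Step 1:} $\dim A_{a+n+1}\ge k$.

The tuples $(p_1,\dots,p_k,g)$ with distinct $p_i$, with $g(p_i)=0$ and with
$dg(p_i)\ne0$ form an algebraic set. By resolution of the generic fibre and
noetherian induction, we can divide it into finitely many smooth strata, over
each of which the families $Y_i$ have simultaneous resolutions. By generic
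smoothness, if $(p_1,\dots,p_k)$ is general, then each stratum maps
submersively to $X^k$ at all of its points above $(p_1,\dots,p_k)$.

Take a tangent vector $(\dot p_1,\dots,\dot p_k,\dot g)$ to the stratum through
our tuple. We have
\[
\dot g(p_i)=-dg(p_i)(\dot p_i).
\]
The $\dot p_i$ are arbitrary, so the values $\dot g(p_i)$ are arbitrary too.
Hence the sections $\dot g$ span a space of dimension at least $k$.

Choose $0\ne\Omega\in H^0(X,K_X+(n+1)L)$. It suffices to show that
$\dot g\,\Omega\in A_{a+n+1}$. Represent the tangent vector by a disc with
parameter $s$. The simultaneous resolution of $Y_i$ over this disc is an
$n$-dimensional manifold $\mathcal Y$, smooth over the disc, with a map
$u\colon\mathcal Y\to X$. Near a general point of $Y_i$, trivialize $L$ and
write $\Omega=d_Xg\wedge\theta$. On $\mathcal Y$ we have
$d_Xg=-(\partial g/\partial s)\,ds$, so
\[
u^*\Omega=-ds\wedge\frac{\partial g}{\partial s}\,\theta.
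\]
The left side is regular on all of $\mathcal Y$. Dividing by $ds$ and putting
$s=0$, we find that $\Res(\dot g\,\Omega/g)$ is regular on $\widetilde Y_i$.

\smallskip
\noindent\textsc{Step 2:} $\codim A_m\le\codim A_{m+1}$.

There are only finitely many prime divisors on the $\widetilde Y_i$ along which
one of these residues can have a pole. Choose $\ell\in H^0(X,L)$ vanishing on
none of them. Then $\phi\in A_m$ if and only if $\ell\phi\in A_{m+1}$. Thus
multiplication by $\ell$ is injective on the quotient spaces.

\smallskip
\noindent\textsc{Step 3:} conclusion.

The first two steps give
\[
\codim A_a\le P_{a+n+1}-k<\min\{k,P_a\}.
\]
But $k$ general points impose $\min\{k,P_a\}$ independent conditions on
$H^0(X,K_X+aL)$. So some $\phi\in A_a$ is nonzero at some $p_i$, and
$\Res(\phi/g)$ is the required form.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:adjoints}}

Again we drop the index $j$, and we write $N=N_a=k+c$.

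\smallskip
\noindent\textsc{Step 1: a slowly varying hypersurface.}
The bundle $\cI|_C$ on $C\cong\P^1$ has rank $c\ge1$ and degree $-e$. It
therefore has a direct summand $\O(-\mu)$ with $\mu\le e/c$. This summand gives
a nonzero section $g_t\in H^0(X,aL)$ for each $t\in C$, defined up to a scalar
and vanishing on $Z_t$ for general $t$. Equivalently, it gives a lift
$\gamma\colon C\to W=\P(\cI)$.

Let $\varphi\colon W\to B=\P(H^0(X,aL))$ be the natural morphism, and put
$\zeta=\varphi^*\O(1)$. Since $K_W=K_M-\det\cI-c\zeta$ and
$\varphi^*K_B=-N\zeta$, we have
\begin{equation}\label{eq:relative}
\deg\gamma^*K_{W/B}=-\kappa+e+k\mu\le-\kappa+\frac{N}{c}\,e.
\end{equation}
It remains to verify the hypotheses of Lemma~\ref{lem:positive}.

\smallskip
\noindent\textsc{Step 2: smoothness.}
No nonzero section $g$ of $aL$ is singular at $k$ general points. Otherwise,
regarded as a linear function on the summand $V_a$ of $V$, it would annihilate
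the image of the differential of $\widehat X^k\to V$ at a general point. This
is impossible, because that map is dominant.

The pairs $(t,p)\in\Gamma$ with $dg_t(p)=0$ thus form a proper closed subset.
As $\Gamma$ is irreducible, for general $t$ we have $dg_t(p)\ne0$ at
\emph{every} $p\in Z_t$. Near $\gamma(t)$, the variety $W$ is analytically the
subvariety of $X^k\times B$ defined by $g(p_1)=\dots=g(p_k)=0$. Hence $\varphi$
is smooth at $\gamma(t)$.

\smallskip
\noindent\textsc{Step 3: a bicanonical form.}
For general $(t,p)\in\Gamma$, consider the component of $\{g_t=0\}$ through
$p$. Over a dense open subset of $\Gamma$ these components have a simultaneous
resolution, and their regular $(n-1)$-forms make up a vector bundle. By
Lemma~\ref{lem:adjoint}, evaluation of these forms at $p$ is not identically
zero. Since $\Gamma$ is irreducible, for general $t$ it is nonzero at every
$p\in Z_t$.

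Fix such a $t$. Let $Y_1,\dots,Y_l$ be the distinct components of $\{g_t=0\}$
which meet $Z_t$, and suppose that $Y_i$ contains $k_i$ of its points. Taking a
general linear combination, we find a regular $(n-1)$-form $\eta_i$ on a
resolution $\widetilde Y_i$ which is nonzero at all these $k_i$ points.

The component through $\gamma(t)$ of the fibre of $\varphi$ is birational to
\[
F=\prod_i\Sym^{k_i}\widetilde Y_i.
\]
On $\prod_i\widetilde Y_i^{\,k_i}$, take the exterior product of the forms
$\eta_i$, one for each factor. Its square is invariant under the product of the
symmetric groups. As $\dim\widetilde Y_i=n-1\ge2$, Lemma~\ref{lem:sym} shows
that this square descends to a bicanonical form which is regular on a
resolution of $F$. It is nonzero at $\gamma(t)$.

\smallskip
Lemma~\ref{lem:positive} now applies, and \eqref{eq:relative} gives
$\kappa\le Ne/c$. This proves Theorem~\ref{thm:adjoints}, and with it the main
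theorem. \qed

\end{document}
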